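# Short proofs of small kernels for Split Addition and Clique + Independent Set Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bathie, Bousquet and Pierron proved that Split Addition and Split Deletion have kernels with $11k+6\sqrt{2k}+4$ vertices, and that Clique + Independent Set Deletion has a kernel with $2k/\log k+1$ vertices. We give short, self-contained proofs of both theorems. Each uses one greedy step at a vertex of extreme degree, justified by one degree count. For the split problems, the bound improves to $3k+4$.

## 1. Introduction

Graphs are finite and simple, and logarithms are to base 2. A graph is *split* if its vertices can be partitioned into a clique and an independent set. Each of the following problems takes a graph $G$ and an integer $k\ge 0$.

- **Split Addition** (also called Split Completion): can $G$ be made split by adding at most $k$ edges?
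- **Split Deletion:** can $G$ be made split by deleting at most $k$ edges?
- **Clique + IS Deletion:** can $G$ be turned into a clique plus isolated vertices by deleting at most $k$ edges?

A *kernel with $f(k)$ vertices* is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance $(G',k')$ of the same problem, with $k'\le k$ and $|V(G')|\le f(k)$.

### Previous results

For the two split problems, Guo [7] gave a kernel with $O(k^4)$ vertices, Ghosh et al. [6] one with $O(k^2)$ vertices, and Cao and Ke [4] one with $O(k^{3/2})$ vertices. Independently of [4], Bathie, Bousquet and Pierron [1] obtained $11k+6\sqrt{2k}+4$ vertices. They call this their main technical contribution.

The other headline result of [1] is a kernel with $2k/\log k+1$ vertices for Clique + IS Deletion. It improves a folklore bound of $2k$ (see [5]). For the editing version of that problem, Hüffner, Komusiewicz and Nichterlein [9] had obtained $\varepsilon k$ vertices for every fixed $\varepsilon>0$.

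The papers [1] and [4] have a joint journal version [2]. I know of no later improvement or simplification of either theorem. The constants and proof details quoted here are those of [1]; I have not checked them against the full text of [2].

### Results

**Theorem 1.** *Split Addition and Split Deletion have kernels with at most $3k+4$ vertices.*

**Theorem 2.** *For $k\ge2$, Clique + IS Deletion has a kernel with at most $2k/\log k$ vertices.*

In Theorem 2, the restriction $k\ge 2$ only serves to make the bound meaningful. Instances with $k\le1$ can be solved by brute force. The two theorems imply the corresponding theorems of [1] at full strength. The further results of [1], on trivially perfect graphs and star forests, are not treated here.

### What is new

The split kernel of [1] uses five labelling rules and three clean-up rules. Its core is a separate analysis of the unlabelled vertices. An augmentation argument bounds the clique side, and a case analysis with several degree thresholds bounds the independent side.

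We replace all of this by one greedy step, justified by the single inequality in Lemma 3. The step applies whenever the undecided part of the graph has more than $2k+2$ vertices, so no separate size analysis is needed.

The Clique + IS kernel of [1] uses three rules with different degree thresholds, two search procedures, and a size analysis that treats $k\le257$ separately. We use one step, justified by Lemma 4, which again applies whenever the graph is too large.

Several ingredients are borrowed.

- Forcing a high-degree vertex into a vertex cover is in the spirit of Buss's rule [3].
- Summing degrees over the clique side of a split partition goes back to Hammer and Simeone [8].
- Replacing the forced vertices by a small clique comes from [1]. We hold that clique in place with one extra vertex instead of about $\sqrt{2k}$.
- Peeling off minimum-degree vertices while solving Vertex Cover in the complements of their neighbourhoods is a known method for Maximum Clique; see Walteros and Buchanan [10].

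The proofs use no external results.

**Conventions.** We write $N(v)$ for the neighbourhood of $v$, and put $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$. For a vertex set $S$, let $\bar e(S)$ be the number of non-adjacent pairs in $S$. We assume that the input satisfies $k\le\binom{|V(G)|}{2}$, since otherwise the answer is yes.

To "answer yes" means to output $(K_1,0)$. To "answer no" means to output $(2K_2,0)$ in Section 2 and $(P_3,0)$ in Section 3. These outputs meet the claimed size bounds, because $3k+4\ge4$, and $2k/\log k>3$ for $k\ge2$.

## 2. Split Addition and Split Deletion

A graph is split if and only if its complement is. Complementing the input and the output therefore turns a kernel for Split Addition into one for Split Deletion, so we consider only Split Addition.

Call $C\subseteq V(G)$ a *solution* of $(G,k)$ if $C$ is a vertex cover of $G$ and $\bar e(C)\le k$. Then $(G,k)$ is a yes-instance if and only if it has a solution. Indeed, the clique side of a split supergraph of $G$ is a vertex cover of $G$. Conversely, completing any vertex cover to a clique gives a split graph.

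**Lemma 3.** *Let $H$ be an $n$-vertex graph without isolated vertices, and let $v$ be a vertex of maximum degree. If $X$ is a vertex cover of $H$ with $v\notin X$ and $X\ne N(v)$, then $n\le 2\bar e(X)+2$.*

*Proof.* Put $x=|X|$ and $\Delta=d(v)$. Since $X$ is a vertex cover avoiding $v$, it contains $N(v)$. The containment is proper, so $\Delta\le x-1$.

The sum of the degrees of the vertices of $X$ is at most $x\Delta$. This sum counts each edge inside $X$ twice. It also counts the $\Delta$ edges at $v$, and at least one edge at each of the other $n-x-1$ vertices outside $X$. Hence
$$
x\Delta\ \ge\ x(x-1)-2\bar e(X)+\Delta+(n-x-1).
$$
Rearranging,
$$
n\ \le\ 2\bar e(X)+2-(x-1)(x-1-\Delta)\ \le\ 2\bar e(X)+2. \qquad\square
$$

### Proof of Theorem 1

**Step 1: force vertices greedily.** We grow a set $F$, initially empty, and maintain the invariant that *every solution contains $F$*. Given $F$, put $\ell=k-\bar e(F)$, and let $H$ be the graph $G-F$ with its isolated vertices removed. Repeat the following.

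> If $\ell<0$, answer no. If $|V(H)|\le2\ell+2$, go to Step 2. Otherwise, let $v$ be a vertex of maximum degree in $H$. If $F\cup N_H(v)$ is a solution, answer yes. If it is not, add $v$ to $F$.

A yes answer comes with a solution, and a no answer is correct by the invariant.

To check the invariant, suppose that $v$ is about to be added, and let $C\supseteq F$ be any solution. Then $X=C\cap V(H)$ is a vertex cover of $H$ with $\bar e(X)\le\ell$. The subset $F\cup X$ of $C$ covers every edge of $G$, so it is also a solution. Since $F\cup N_H(v)$ is not a solution, $X\ne N_H(v)$. As $|V(H)|>2\ell+2\ge 2\bar e(X)+2$, Lemma 3 gives $v\in X\subseteq C$, as required.

Each repetition takes polynomial time and either leaves the loop or enlarges $F$.

**Step 2: replace $F$ by a small clique.** For $u\in V(H)$, let $w(u)$ be the number of non-neighbours of $u$ in $F$. For every $X\subseteq V(H)$,
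$$
\bar e(F\cup X)=\bar e(F)+\bar e(X)+\sum_{u\in X}w(u).
$$
By the invariant, $(G,k)$ is therefore a yes-instance if and only if
$$
H\text{ has a vertex cover }X\text{ with }\quad \bar e(X)+\sum_{u\in X}w(u)\le\ell. \tag{$*$}
$$
Replace each $w(u)$ by $\min\{w(u),\ell+1\}$. This does not affect $(*)$.

Build $G'$ from $H$ as follows. Add a clique $Q$ of $\ell+1$ new vertices, and join each $u\in V(H)$ to all but exactly $w(u)$ of them. Then add a vertex $p$ whose neighbourhood is $Q$. Output $(G',\ell)$. We have $\ell\le k$ and
$$
|V(G')|\le(2\ell+2)+(\ell+1)+1=3\ell+4\le 3k+4.
$$

It remains to show that $(G',\ell)$ has a solution if and only if $(*)$ holds. For $X\subseteq V(H)$, the left side of the inequality in $(*)$ equals $\bar e(Q\cup X)$, computed in $G'$. So if $X$ satisfies $(*)$, then $Q\cup X$ is a solution of $(G',\ell)$.

Conversely, let $C'$ be a solution of $(G',\ell)$. Suppose that it misses some $q\in Q$. Then it contains $p$ and $Q\setminus\{q\}$, and we replace $p$ by $q$. The new set is a vertex cover, because it contains $N(p)=Q$. It has no more non-adjacent pairs than before, because $N[p]\subseteq N[q]$. We may thus assume that $Q\subseteq C'$, and then $X=C'\cap V(H)$ satisfies $(*)$. $\square$

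## 3. Clique + IS Deletion

In this section, a *solution* of $(G,k)$ is a clique $K$ of $G$, possibly empty, such that all but at most $k$ edges of $G$ have both ends in $K$. An instance is a yes-instance exactly when it has a solution. Any clique that contains a solution is itself a solution.

**Lemma 4.** *Let $v$ be a vertex of minimum degree in an $n$-vertex graph $G$. If a solution $K$ of $(G,k)$ contains $v$, then $K\subseteq N[v]$ and $|N[v]\setminus K|\le 2k/n$.*

*Proof.* Since $K$ is a clique, $K\subseteq N[v]$. Delete the at most $k$ edges that are not inside $K$. Every vertex starts with at least $d(v)$ edges and keeps at most $|K|-1$. So every vertex loses at least $d(v)-|K|+1=|N[v]\setminus K|$ edges. The $n$ losses sum to at most $2k$. $\square$

### Proof of Theorem 2

Put $t=\log k$. We maintain an instance $(H,\ell)$ that is equivalent to $(G,k)$ and has $\ell\le k$, starting with $(G,k)$ itself. Repeat the following.

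> If $\ell<0$, answer no. If $|V(H)|\le2\ell/t$, output $(H,\ell)$. Otherwise, let $v$ be a vertex of minimum degree in $H$. If a solution of $(H,\ell)$ can be obtained by removing at most $t$ vertices from $N_H[v]$, answer yes. If not, replace $(H,\ell)$ by $(H-v,\ \ell-d_H(v))$.

Suppose that $v$ is deleted. Then $2\ell/|V(H)|<t$, so by Lemma 4 any solution containing $v$ would have passed the test. Hence no solution contains $v$. The solutions of $(H,\ell)$ that avoid $v$ are exactly the solutions of $(H-v,\ell-d_H(v))$, so the new instance is equivalent. The loop ends after at most $|V(G)|$ deletions, and its output has at most $2k/\log k$ vertices.

The test is carried out by the usual two-way branching. Start with $S=N_H[v]$. If $S$ is a clique, check whether it is a solution. Otherwise, choose non-adjacent $a,b\in S$ and recurse on $S\setminus\{a\}$ and $S\setminus\{b\}$, allowing at most $\lfloor t\rfloor$ removals along each branch.

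Suppose that $K\subseteq N_H[v]$ is a solution with $|N_H[v]\setminus K|\le t$. At each branching, at least one of $a,b$ lies outside $K$. So some branch keeps $K\subseteq S$ throughout and reaches a clique within $\lfloor t\rfloor$ removals. That clique contains $K$, so it is a solution, and the test is correct. The search tree has at most $2^t=k\le\binom{|V(G)|}{2}$ leaves, so the algorithm runs in polynomial time. $\square$

**Remark.** For any constant $c\ge1$, taking $t=c\log k$ in this proof gives a kernel with at most $\max\{3,\ 2k/(c\log k)\}$ vertices, in time $k^c\,|V(G)|^{O(1)}$.
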